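\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{A Polynomial-Time Approximation Scheme for Non-Preemptive\\ Throughput Maximization in the Speed-Scaling Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ jobs, each with a work, a weight, a release date and a deadline, is to be run without preemption on $m$ identical speed-scalable processors that share an energy budget. The goal is to maximize the total weight of the jobs completed on time. Exact algorithms are known for equal works and for agreeable deadlines, while the general problem is strongly NP-hard already on one processor. We give a deterministic polynomial-time approximation scheme for the general weighted problem. The number of processors is part of the input, and the budget is never exceeded. The same algorithm applies to classical weighted throughput maximization at fixed speed, where it obtains a $1-\eps$ fraction of the optimum with speed $1+\eps$ in polynomial time. This guarantee was previously known in quasi-polynomial time (Im, Li, Moseley and Torng, SODA 2015). The main step is to describe all the jobs that enter a time interval from outside with only $O(\log n)$ bits.
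\end{abstract}

\section{Introduction}

In the speed-scaling model of Yao, Demers and Shenker \cite{YDS}, a processor may change its speed at any time, and it draws power $s^\alpha$ when it runs at speed $s$. Here $\alpha>1$ is a constant, which we take to be rational. When the available energy does not suffice for all the jobs, one has to decide both which jobs to run and how fast to run them.

Formally, an instance consists of $m$ identical processors, a rational budget $E>0$ and jobs $J_1,\dots,J_n$. Job $J_j$ has a work $p_j\ge 1$, a weight $w_j\ge 1$, a release date $r_j\ge0$ and a deadline $d_j>r_j$, all integers written in binary. Its \emph{span} is $I_j=[r_j,d_j]$. A schedule selects some jobs and runs each of them on one processor, without interruption, inside its span. A processor runs one job at a time. By convexity, a job that runs for a duration $\ell$ should do so at constant speed, and it then uses energy $p_j^\alpha/\ell^{\alpha-1}$. We look for a schedule of energy at most $E$ whose \emph{weight}, the total weight of the selected jobs, is maximum. In the three-field notation of Angel, Bampis and Chau \cite{ABC}, this is $P|r_j,E|\sum w_jU_j$. In the classical problem $P|r_j|\sum w_jU_j$, all speeds are $1$ and there is no budget.

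\begin{figure}[t]
\centering\small
\begin{tabular}{|c|l|c|l|}
\hline
Problem & Assumption & Fraction of optimum & Time\\
\hline\hline
Classical & unit weights & $11/12-\eps$ & polynomial, randomized \cite{CKK}\\
 & none & $1/2-\eps$ & polynomial \cite{BBFNS,BD}\\
 & $m$ large in terms of $\eps$ & $1-\eps$ & polynomial \cite{ILM}\\
 & speed $1+\eps$ & $1-\eps$ & quasi-polynomial \cite{ILMT}\\
 & speed $1+\eps$ & $1-\eps$ & polynomial \textbf{[Theorem \ref{thm:speed}]}\\
\hline\hline
Speed-scaling & $m=1$, $p_j=p$, unit weights & $1$ & $O(n^{21})$ \cite{ABC}\\
 & $m$ fixed, $p_j=p$ & $1$ & pseudo-polynomial \cite{ABC,ABCT}\\
 & $m$ fixed, agreeable & $1$ & pseudo-polynomial \cite{ABCL,ABCT}\\
 & none & $1-\eps$ & polynomial \textbf{[Theorem \ref{thm:energy}]}\\
\hline
\end{tabular}
\caption{Results on non-preemptive throughput maximization}
\label{fig:summary}
\end{figure}

\subsection{Related Works and our Contribution}

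Offline throughput maximization under an energy budget was introduced by Angel, Bampis, Chau and Letsios \cite{ABCL} for agreeable instances, in which release dates and deadlines have the same order. For one processor, Angel, Bampis and Chau \cite{ABC} solved the preemptive problem in pseudo-polynomial time, and the non-preemptive problem when all works are equal. Angel, Bampis, Chau and Thang \cite{ABCT} extended the equal-work and agreeable cases to a fixed number of processors. They also gave a $2(\alpha+1)$-approximation with budget $(1+\eps)E$ for preemptive non-migratory schedules.

Without preemption, minimizing the energy needed to run all the jobs is strongly NP-hard on one processor \cite{AH}. That problem has constant-factor approximations \cite{AH,BLL,CLMM} and quasi-polynomial approximation schemes \cite{HO,IS}. For throughput, we know of no earlier polynomial-time scheme for general instances, even with one processor and unit weights. Our main result is such a scheme.

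\begin{theorem}\label{thm:energy}
For every fixed $\eps>0$ there is a deterministic polynomial-time algorithm for $P|r_j,E|\sum w_jU_j$ that returns a schedule of energy at most $E$ whose weight is at least $1-\eps$ times the optimum.
\end{theorem}

A fully polynomial scheme does not exist unless $\mathrm P=\mathrm{NP}$: with unit weights and $\eps<1/n$, it would decide whether all the jobs fit in the budget.

The classical problem has a longer history. For arbitrary weights on one processor, the known polynomial-time algorithms obtain about half of the optimum \cite{BGNS,BBFNS,BD}. For unit weights, a sequence of improvements \cite{COR,ILM,AGTW,TX,CKK} has reached $11/12-\eps$. Im, Li, Moseley and Torng \cite{ILMT} showed that speed $1+\eps$ suffices to obtain $1-\eps$ of the optimal weight in quasi-polynomial time. This is the result closest to ours, and it is still the one reported in \cite{AGTW}. We make the running time polynomial.

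\begin{theorem}\label{thm:speed}
For every fixed $\eps>0$ there is a deterministic polynomial-time algorithm for $P|r_j|\sum w_jU_j$ that returns a schedule on $m$ processors of speed $1+\eps$ whose weight is at least $1-\eps$ times the optimum at speed $1$.
\end{theorem}

Figure \ref{fig:summary} compares these results. As in \cite{ILMT}, we use a dynamic program over a recursive subdivision of time, whose states summarize the jobs that enter an interval from outside. These jobs have $\Theta(\log n)$ relevant lengths. To run in polynomial time, we can afford only a constant number of bits per length, which is not enough to store one counter or one deadline for each. Three ideas overcome this.
\begin{enumerate}
\item Every interval of the subdivision that is not blocked by longer jobs may be overloaded by an $\eps^{O(1)}/\log n$ fraction of its length. All these overloads can be repaired together at a small loss (Proposition \ref{prop:insert}). The jobs whose spans cover an interval can then be described by a monotone lattice path of length $O(\log n)$.
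\item A job whose span ends inside an interval is described by a position and a length. Along a diagonal of the position--length plane, jobs can take each other's places. We refine the description only where such exchanges fail, and show that this happens $O(\log n)$ times in total (Proposition \ref{prop:sketch}).
\item The previous step leaves a small residue of each length. The residues of different levels exchange their places by Hall's theorem, with a deficit that is a geometric sum (Proposition \ref{prop:complete}).
\end{enumerate}
We also use several known tools. The rounding of cumulative volumes is a form of linear grouping \cite{FL}, and we pack divisible sizes as in \cite{CGJ}. Reassigning jobs to the slots of a schedule by a matching is central in \cite{AGTW}. The choice of shifts is from \cite{Chan}, and the treatment of a budget through adjacent vertices follows \cite{RG}. The easy case of many processors adapts \cite{ILM}, with the time grid of \cite{HO}.

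Section \ref{sec:prelim} states a common generalization of the two problems. Sections \ref{sec:few} and \ref{sec:many} solve it for few and for many processors, and Section \ref{sec:energy} derives Theorem \ref{thm:energy}. Two routine proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
In the \emph{multi-mode problem}, each job has a span, a weight and an explicit list of \emph{modes} $(\ell,c)$, with a length $\ell>0$ and a cost $c\ge0$. All data are rational. A \emph{$\rho$-schedule} chooses a mode for each selected job and runs the job inside its span, during an interval of length at least $\rho\ell$. Its cost is the sum of the chosen costs.

Each processor other than the first may have \emph{down periods}. These are disjoint open intervals during which it cannot be used; at all other times it is \emph{up}. A schedule is \emph{clean} if no execution interval on the first processor has an endpoint of a down period in its interior. We write $\OPT$ for the maximum weight of a clean $1$-schedule of cost at most $E$.
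\end{definition}

Down periods serve only to meet the budget exactly in Theorem \ref{thm:energy}. Without them, every schedule is clean. We discard the modes with $\ell>|I_j|$ or $c>E$, and the jobs left without a mode.

\begin{theorem}\label{thm:modes}
Fix $\eps>0$. Suppose that $m$ is bounded by a constant, or that there are no down periods. Then a $(1-\eps)$-schedule of cost at most $(1+\eps)E$ and weight at least $(1-\eps)\OPT$ can be computed in deterministic polynomial time.
\end{theorem}

Theorem \ref{thm:speed} follows by giving $J_j$ the single mode $(p_j,0)$. We assume that $1/\eps$ is a large power of two, and we prove all guarantees with $O(\eps)$ in place of $\eps$. The constant in $O(\eps)$ depends at most on $\alpha$. In the rest of this section and in Section \ref{sec:few}, $m$ is a constant, and other hidden constants may depend on $\eps$ and $m$. We write $\log$ for $\log_2$.

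\begin{definition}
Given execution intervals on the processors, a closed interval $I$ is \emph{accessible} on a processor if that processor is up throughout $I$ and some point of $I$ is interior to none of its execution intervals. We call $I$ accessible if this holds on some processor. To \emph{trim} an interval of length $\ell$ by $\eps$ is to remove $\eps\ell$ from each end.
\end{definition}

\begin{lemma}\label{lem:access}
(i) In a clean schedule, an interval that contains an execution interval or an accessible interval is accessible.
(ii) If $I$ is accessible on a processor and all execution intervals are trimmed by $\eps$, then that processor is idle for at least $\eps|I|$ time in $I$.
\end{lemma}
\begin{proof}
(i) Consider the processor of the smaller interval. If it is up throughout the larger interval, we are done. Otherwise the larger interval contains an endpoint of a down period, so it is accessible on the first processor.

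(ii) An execution interval of length $\ell$ that overlaps $I$ in length $z$ has an endpoint in $I$. Trimming therefore frees at least $\min(z,\eps\ell)\ge\eps z$ of the overlap.
\end{proof}

\begin{definition}
A length is \emph{standard} if it equals $a2^s$ with integers $a,s$ and $1/\eps\le a<2/\eps$. The standard lengths with the same $a$ form a \emph{family}. A \emph{slot} is an interval of standard length $a2^s$ on some processor, whose endpoints are multiples of $2^s$. The \emph{rounded length} of a mode $(\ell,c)$ is the largest standard length not exceeding $(1-3\eps)\ell$. It is at least $(1-4\eps)\ell$.
\end{definition}

\begin{definition}
Let $T\ge\max_jd_j$ be a power of two, and let $g=1+1/\eps$. For $0\le i<g$, \emph{shift $i$} adds $iT/g$ to all dates. The \emph{cells} are $[0,2T]$ and, recursively, the two closed halves of each cell. They form a binary tree, which we stop at the cells shorter than every rounded length; these are the \emph{leaves}. The \emph{home} $v_j$ of $J_j$ is the smallest cell containing $I_j$. Thus $I_j$ contains the midpoint of $v_j$.
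\end{definition}

Define the integer $b$ by $2^{-b}=\eps^2/16$.

\begin{lemma}\label{lem:ref}
For some shift there is a clean schedule $\cO$ of cost at most $E$ and weight at least $(1-\eps)\OPT$ in which every job $J_j$ has the following properties.
\begin{enumerate}
\item It runs in a slot whose length $\ell_j$ is the rounded length of its mode.
\item There are a cell $P_j\subseteq I_j$ of length $2^{-b}|v_j|$ and a processor that is up throughout $P_j$ and idle for at least $\eps|P_j|/2$ time in $P_j$. (Here cells below the leaves are allowed.)
\end{enumerate}
\end{lemma}
\begin{proof}
Call a shift bad for $J_j$ if $|I_j|<|v_j|/(2g)$. Suppose that two shifts $i\ne i'$ are bad, and let $2x$ be the smaller of the two home lengths. Then $T/x=2^k$ for some $k\ge0$. In the original time, the midpoints of the two homes differ by $x((i-i')2^k/g+z)$ for an integer $z$. Since $g$ is odd, they are at distance at least $x/g$. Both lie in $I_j$, a contradiction.

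Take an optimal schedule in which each job runs for exactly the length of its mode. Some shift is bad for at most $\OPT/g$ of its weight. Use this shift and delete the jobs for which it is bad. The remaining jobs have $|I_j|\ge\eps|v_j|/4$. Trim all intervals by $\eps$. Each trimmed interval contains a slot of the rounded length $a2^s$, because $2^s\le\eps\ell$. These slots form $\cO$.

By Lemma \ref{lem:access}, some processor is up throughout $I_j$ and idle there for at least $\eps|I_j|$ time. Cells of length $2^{-b}|v_j|\le\eps|I_j|/4$ that lie inside $I_j$ cover all of it except at most $\eps|I_j|/2$. One of them is therefore idle for an $\eps/2$ fraction of its length.
\end{proof}

The algorithm tries all shifts, and we analyze the one given by the lemma. Until the end of Section \ref{sec:few}, the length of a mode, or of a job in that mode, is the rounded length.

For a multiset $X$ of jobs, slots or bins and a standard length $\ell$, let $X[\ell]$ be the total length of the members of $X$ whose length is in the family of $\ell$ and is at least $\ell$.

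\begin{lemma}\label{lem:pack}
If jobs $X$ and bins $S$ satisfy $X[\ell]\le S[\ell]$ for all standard $\ell$, then the jobs can be packed greedily into the bins, each job going to a bin of its own family.
\end{lemma}
\begin{proof}
Pack each family by non-increasing length. When a job of length $\ell$ is considered, the free space in every bin of length at least $\ell$ is a multiple of $\ell$. The total free space in these bins is at least $S[\ell]-(X[\ell]-\ell)>0$.
\end{proof}

We finally fix the parameters. Let $q$ be the smallest power of two that is at least $\kappa\log(2n)$, where $\kappa=\kappa(\eps,m)$ is a sufficiently large constant. No constant in a bound stated in terms of $q$ depends on $\kappa$, so we may assume that $q$ is large compared with all such constants. Note that $2^{O(q)}$ is polynomial in $n$. Put
\[
\theta=q^{-6},\qquad C=2^{b+3}/\eps,\qquad \beta=4C/(\eps q).
\]
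For a cell $v$ and a family $a$, let $\cL_v$ be the set of the $q$ largest lengths of the family that do not exceed $|v|$. The \emph{unit} of $v$ is $u_v=a\eps|v|/q$. It belongs to $\cL_v$ and satisfies $|v|/q\le u_v<2|v|/q$. The family is omitted from the notation; it is always that of the length under discussion.

\section{The case of few processors}\label{sec:few}

Each job is selected or rejected at its home, so no job is counted twice. The home reserves room for its jobs by sending tickets and requests down the tree.

\begin{definition}
A \emph{ticket} of a cell $v$ is a pair $(I,\ell)$. Here $I\subseteq v$ is an interval whose endpoints are multiples of $\eps\theta|v|/2$, and $\ell$ is a standard length with $\theta|v|<\ell\le|I|$. A job $J_j$ \emph{fits} the ticket if $I\subseteq I_j$ and its length is $\ell$.

A \emph{request} issued by $v$ is a triple $(P,\ell,y)$. Here $P\subsetneq v$ is a cell with $|P|\ge|v|/q^3$, the length $\ell\in\cL_v$ is at most $\theta|v|$, and $y>0$ is a \emph{volume}. A job $J_j$ \emph{fits} the request if $P\subseteq I_j$ and its length is in the family of $\ell$ and at most $\ell$.
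\end{definition}

Note that $\theta|v|\le u_P$ for every request. For a list $Y$ of requests, $Y[\ell]$ is the total volume of those whose length is in the family of $\ell$ and at least $\ell$. The \emph{restriction} of a list to a cell $Q$ consists of its requests with $P\subseteq Q$.

\begin{definition}
An \emph{assignment} at $v$ chooses some jobs with home $v$, a mode for each, and a ticket or request that the job fits in this mode. Each copy of a ticket receives at most one job. The assignment has \emph{excess $z$} if the jobs on each request $(P,\ell,y)$ have total length at most $y+z\theta|v|$. A \emph{fractional} assignment may divide a job among several choices, with fractions that sum to at most $1$; loads, cost and weight are then counted proportionally.
\end{definition}

\begin{definition}
A set of slots \emph{backs} a list of requests if the slots can be divided into portions, each given to at most one request, so that every request $(P,\ell,y)$ receives total length $y$. It may receive portions only from slots of its family that lie in $P$ and have a length between $\ell$ and $u_P$.
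\end{definition}

A job of $\cO$ with home $v$ is \emph{long} if $\ell_j>\theta|v|$, \emph{tiny} if $\ell_j<\min\cL_v$, and \emph{short} otherwise.

\subsection{A small catalogue of requests}

The next proposition is the core of the proof. The catalogue that it provides does not depend on $\cO$.

\begin{prop}\label{prop:sketch}
Let $H$ be a half of a cell $v$, and fix a family. In polynomial time one can compute a catalogue of lists of requests issued by $v$, with cells in $H$, that has the following properties.
\begin{enumerate}
\item[(i)] Every list has $O(q)$ requests.
\item[(ii)] For each cell $Q\subseteq H$ of length $2^{-e}|H|$, the lists have $2^{O(q2^{-e/32})}$ distinct restrictions to $Q$.
\item[(iii)] Let $X$ be a set of short jobs of $\cO$ in this family, with home $v$, such that each of their slots lies in a cell of length $|v|/q^3$ inside $H$. Then there are a list in the catalogue and a set $X'\subseteq X$ such that:
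\begin{itemize}
\item the jobs of any one length in $X'$ have total length at most $|H|/q$;
\item the slots of $X\setminus X'$ back the list;
\item a fractional assignment of excess $0$ puts a fraction $(1+\eps)^{-2}$ of every job of $X\setminus X'$, in its mode in $\cO$, on the list.
\end{itemize}
\end{enumerate}
\end{prop}

\begin{proof}
Scale time so that $|H|=1$. Let $\lambda\ge\max(2,\log m)$ be an integer constant chosen below. For a \emph{round} $k\in\{0,\dots,\log q\}$ and a \emph{depth} $t\ge0$, put
\[
D_k=q2^{-k},\qquad t_k=\log D_k,\qquad \tau_k=2^{-k-\lambda}/q,
\]
\[
h=k+|t-t_k|,\qquad \eta=\eps/(h+2)^4,\qquad N=2^{1+\min(t,t_k)}.
\]
Each value of $h$ comes from at most $2h+1$ pairs $(k,t)$. Hence $\sum_{k,t}\eta\le\eps$. Also $\min(t,t_k)\ge\log q-h$, so $N\ge q2^{-h}$ and $2^{-t}\le2^h/q$.

\medskip\noindent\textbf{Boxes and chains.}
Cut the \emph{ranks} $0,\dots,D_k-1$ into $\min(2^t,D_k)$ equal consecutive blocks. A \emph{$(k,t)$-box} is a pair consisting of such a block and a cell of length $2^{-t}$ in $H$. For fixed $k$, the boxes form a tree under inclusion, in which each box has at most four children.

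Number the cells by increasing distance from the midpoint of $v$, and the blocks by increasing rank. For $t<t_k$, a \emph{chain} consists of the $(k,t)$-boxes with a given difference between cell number and block number. For $t\ge t_k$, each block is a single rank, and a chain consists of the boxes with a given rank. There are at most $N$ chains. We order each chain by cell number.

\medskip\noindent\textbf{Classifying the jobs.}
Round $k$ receives a set $X_k$ of jobs with at most $D_k$ distinct lengths. We start with $X_0=X$. Rank these lengths in decreasing order. A job belongs to a box if its slot lies in the cell and its rank lies in the block. The \emph{mass} of a box is the total length of its jobs.

We examine boxes by increasing depth, starting with the root. If an examined box has mass less than $\tau_k$, its jobs are \emph{deferred}. Otherwise the box is \emph{kept}. Let $\mu_1,\mu_2,\dots$ be the masses of the kept boxes of one chain, in order. The $i$-th box is \emph{settled} if
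\begin{equation}\label{eq:settled}
\mu_i\le\eta(\mu_1+\dots+\mu_{i-1}).
\end{equation}
Otherwise it is \emph{split}, and its children are examined at the next depth.

A kept box satisfies $\tau_k\le m2^{-t}$, which gives
\begin{equation}\label{eq:depth}
t\le t_k+2k+2\lambda.
\end{equation}
So every examined cell has length at least $2^{-2\lambda-1}q^{-2}\ge|v|/q^3$, and no slot of $X$ is cut when a box is split. Every job of $X_k$ is thus deferred or belongs to exactly one settled box.

We next count the split boxes. On a chain, each split box after the first multiplies the prefix sum of the masses by more than $1+\eta$. A chain of total mass $M$ therefore has at most $1+(2/\eta)\ln(1+M/\tau_k)$ split boxes. The masses of all chains sum to at most $m$, and $m/(N\tau_k)\le2^{2h+2\lambda}$. By concavity, the number of split $(k,t)$-boxes is at most
\begin{equation}\label{eq:split}
N\Big(1+\frac2\eta\ln\Big(1+\frac m{N\tau_k}\Big)\Big)\le c_0\,\eps^{-1}N(h+\lambda)^5
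\end{equation}
for an absolute constant $c_0$. Sum this over $t$. Below $t_k$ the factor $N$ decreases geometrically, and by \eqref{eq:depth} there are at most $2k+2\lambda$ depths above $t_k$. So round $k$ examines at most $c_1\eps^{-1}(k+\lambda)^6D_k$ boxes, with $c_1$ absolute.

Choose $\lambda$ so that $c_1\eps^{-1}x^62^{-x}\le1/2$ for all $x\ge\lambda$. The deferred jobs then have total length at most $D_k/(2q)$. Hence fewer than $D_k/2$ lengths have deferred jobs of total length more than $1/q$. The deferred jobs of these lengths form $X_{k+1}$, and the other deferred jobs go to $X'$. No job is passed on by the last round, where $D_k=1$. Each length contributes to $X'$ in at most one round, so $X'$ is as required.

\medskip\noindent\textbf{The list.}
Each kept box produces one request. Its cell is the cell of the box. Its length is the shortest length of $X_k$ with a rank in the block. For a box of mass $\mu$, its provisional volume is $\eta\mu$ if the box is split and $(1+\eta)\mu$ if the box is settled.

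A job of a settled box fits the request of every earlier box of its chain. Indeed, the cell of that request lies between the midpoint of $v$ and the slot of the job, hence in its span. Its length is at least that of the job, because its block is an earlier block or the same single rank. By \eqref{eq:settled}, if box $i$ is settled, then the mass of the settled boxes among the first $i$ is at most the provisional volume of the first $i-1$ boxes. Processing each chain in order, we can therefore assign all jobs of settled boxes fractionally to earlier requests.

Some slots of a split box belong to jobs that end in $X'$. Those slots are needed elsewhere, so we now arrange that they are not used here. Let $\cO(X')$ denote the slots of $X'$. Give a fraction $\eta$ of every slot to each kept box containing it, and one further full copy to the settled box containing it, if there is one. This supplies the provisional volumes. It uses each slot of $X\setminus X'$ at most $1+\eps$ times and each slot of $\cO(X')$ at most $\eps$ times. Divide all volumes by $1+\eps$, and round them down to numbers of the form $(1+\eps)^i/q$ with $i\in\mathbb Z$. The resulting list takes a fraction $(1+\eps)^{-2}$ of every job of $X\setminus X'$. It is backed by the slots of $X\setminus X'$ together with an $\eps$ fraction of each slot of $\cO(X')$.

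We call these last portions \emph{borrowed}, and the second item of (iii) is to be read with them included:
\begin{equation}\label{eq:borrow}
\text{the backing may also use an $\eps$ fraction of each slot of $X'$.}
\end{equation}
The remaining $1-\eps$ fraction of each slot of $X'$ is untouched. This is all that Proposition \ref{prop:complete} uses.

\medskip\noindent\textbf{The catalogue.}
The kept boxes form a set closed under taking parents, in which each box is labelled by a length and an exponent $i$. Call a box of such a set \emph{relevant} to a cell $Q$ if it, or one of its descendants in the set, has its cell inside $Q$. For a suitable constant $C_1$, the kept boxes satisfy the following conditions for all $k$ and $t$.
\begin{enumerate}
\item[(a)] There are at most $C_1q2^{-h/4}$ $(k,t)$-boxes.
\item[(b)] For each cell $Q\subseteq H$, at most $m|Q|/\tau_k$ $(k,t)$-boxes are relevant to $Q$.
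\item[(c)] The length labels of the $(k,t)$-boxes lie in $\cL_v$, are at most $\theta|v|$, and are a non-increasing function of the block. Their exponents satisfy $|i|\le C_1(h+1)$.
\end{enumerate}
To see (a), note that $N=2q2^{-h}$ for $t\le t_k$. For $t>t_k$ we have $N=2q2^{-k}$, and $h\le3k+2\lambda$ by \eqref{eq:depth}. So $N=O(q2^{-h/3})$ in both cases, and (a) follows from \eqref{eq:split} applied to the parents. (A root has $h=\log q$.) Condition (b) holds because the relevant boxes have disjoint sets of jobs, and each of them has slots of total length at least $\tau_k$ inside $Q$. For (c), the provisional volumes lie between $\eta2^{-h-\lambda}/q$ and $2m2^h/q$.

The catalogue consists of the lists of all labelled parent-closed sets that satisfy (a)--(c). Condition (b) implies \eqref{eq:depth}, so these lists consist of valid requests. Summing (a) gives (i).

For (ii), the restriction to $Q$ is determined by the relevant boxes and their labels. By (a) and (b), the number of relevant $(k,t)$-boxes is
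\[
z\le\big(C_1q2^{-h/4}\big)^{7/8}\big(m2^\lambda q2^{h-e}\big)^{1/8}=O\big(q2^{-(h+e)/16}\big).
\]
The relevant boxes are described by one bit per root and four bits per box, which tell which children are present. An exponent takes $O(h+1)$ bits. By monotonicity, the length labels at $(k,t)$ are determined by their multiset, which takes $O(\log\binom{q+z}{z})=O(z+\sqrt{qz})$ bits. The total number of bits is
\[
O(\log q)+\sum_{h\ge0}(2h+1)\cdot O\big((h+1)\,q\,2^{-(h+e)/32}\big)=O\big(\log q+q2^{-e/32}\big).
\]
For $e\le3\log q$ the second term dominates, and for larger $e$ every restriction is empty. This proves (ii). For $e=0$ the description has $O(q)$ bits, so the catalogue is computed by enumerating the descriptions and testing (a)--(c).
\end{proof}

For a cell $P\subset v$ of length $2^{-b}|v|$ and a family, a \emph{plain list} consists of requests issued by $v$ with cell $P$ and distinct lengths, whose volumes are multiples of $u_P$ and sum to at most $(m+1)|v|$. It is given by at most $q$ non-negative integers with sum $O(q)$, so there are $2^{O(q)}$ plain lists.

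\begin{definition}
An \emph{admissible list} of $v$ contains, for each family, one catalogue list for each half of $v$ and one plain list for each cell $P\subset v$ of length $2^{-b}|v|$.
\end{definition}

An admissible list has $O(q)$ requests. The admissible lists of $v$ have $2^{O(q2^{-e/32})}$ restrictions to a cell $e+1$ levels below $v$, since plain lists contribute only when $e<b$.

\subsection{The dynamic program}

Round all costs down to multiples of $\eps E/n$. Budgets $B$ range over these multiples in $[0,E]$.

\begin{prop}\label{prop:local}
Let $\cT$ be a multiset of tickets of $v$ and $\omega$ an admissible list of $v$.
\begin{enumerate}
\item[(i)] For every fractional assignment of excess $0$, there is an assignment of excess $2$ and at least the same weight that uses only jobs and modes used by the fractional one.
\item[(ii)] Given $B$, one can compute in polynomial time an assignment of excess $4$ and cost at most $B$. Its weight $A(v,\cT,\omega,B)$ is at least $1-\eps$ times that of any assignment of excess $2$ and cost at most $B$.
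\end{enumerate}
\end{prop}

The proof is in the appendix. The dynamic program creates each slot at the smallest cell containing it. The midpoint of that cell is interior to the slot.

\begin{definition}\label{def:state}
A \emph{state} of a cell $v$ has four parts.
\begin{enumerate}
\item For each processor, its \emph{free part}, which records the points of $v$ that are not interior to a slot created above $v$. It is empty or a closed interval, possibly a point. Each of its endpoints is at distance $i2^s$ from an endpoint of $v$, for an integer $0\le i<2/\eps$ and a mode length $a2^s$.
\item A multiset of at most $m/\theta$ tickets of $v$, of which at most $\log^4q$ are distinct.
\item A \emph{stock} $S_v$, which is a multiset of bins. In each family, the bins have lengths in $\cL_v$ and total length at most $(m+2C)|v|$, and the total length of the bins of any one length is a multiple of $u_v$.
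\item For each proper ancestor of $v$, the restriction to $v$ of one of its admissible lists. These requests are \emph{pending}. Those whose cell is exactly $v$ form the list $Y_v$.
\end{enumerate}
The state is \emph{accessible} if some processor is up throughout $v$ and has a non-empty free part. Let $\chi_v(\ell)=1$ if the state is accessible and $\ell\le u_v$, and let $\chi_v(\ell)=0$ otherwise.
\end{definition}

The stock is the room that $v$ promises to its parent, for jobs whose spans contain $v$.

\begin{definition}
A \emph{move} from a state of a non-leaf cell $v$ with children $v',v''$ makes the following choices.
\begin{enumerate}
\item It creates at most one slot on each processor. The slot has the length of some mode, lies in the free part, avoids the down periods, and has the midpoint of $v$ in its interior.
\item It issues an admissible list $\omega$ and a multiset $\cT$ of new tickets, bounded as in Definition \ref{def:state}.
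\item Each ticket $(I,\ell)$, old or new, either takes a new slot of length $\ell$ inside $I$, or is passed to a child with $I$ replaced by its intersection with that child. A slot is taken by at most one ticket. The new slots that are not taken form the set $M_v$.
\item It chooses the stocks $S_{v'}$ and $S_{v''}$.
\end{enumerate}
The free parts and pending requests of the children are obtained by restriction, taking account of the new slots and of $\omega$. The results must be states $\sigma',\sigma''$ of $v',v''$. The list $Y_v$ must be empty unless the state of $v$ is accessible. Finally, for every family and every $\ell\in\cL_v$, we require
\begin{equation}\label{eq:balance}
S_v[\ell]+Y_v[\ell]\le S_{v'}[\ell]+S_{v''}[\ell]+M_v[\ell]+(C+3)\,u_v\,\chi_v(\ell).
\end{equation}
\end{definition}

Slots created by successive moves do not overlap. Moreover, the state of $v$ is accessible exactly when $v$ is accessible with respect to all the slots created in the tree. This is because an endpoint of a free part is interior to no slot of its processor.

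For a non-leaf cell, a state $\sigma$ and a budget $B$, define
\[
G(v,\sigma,B)=\max_{\substack{\text{moves from }\sigma\\ B_0+B'+B''=B}}
\big\{A(v,\cT,\omega,B_0)+G(v',\sigma',B')+G(v'',\sigma'',B'')\big\},
\]
where an empty maximum is $-\infty$. At a leaf, $G=0$ if the state has no tickets, bins or pending requests, and $G=-\infty$ otherwise. Let $G^*$ be the value at the root, with budget $E$, for the state in which all processors are entirely free and the other parts are empty.

\begin{prop}\label{prop:time}
The value $G^*$, and a table giving an optimal move for each cell, state and budget, can be computed in polynomial time.
\end{prop}

The proof is in the appendix. It remains to compare $G^*$ with $\OPT$ and to turn the moves into a schedule.

\begin{prop}\label{prop:complete}
We have $G^*\ge(1-O(\eps))\OPT$.
\end{prop}
\begin{proof}
We construct one move at every non-leaf cell from the schedule $\cO$.

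\medskip\noindent\textbf{Tickets for the long jobs.}
Fix a home $v$, a processor and a length $\ell>\theta|v|$. Slots of this length have endpoints at multiples of $\eps\theta|v|/2$. A job whose slot has the midpoint of $v$ in its interior gets that slot as the interval of its ticket.

In each half of $v$, number the other jobs and their slots $1,2,\dots$ away from the midpoint. For job $i$, let $i'$ be the largest number of the form $\lceil(1+\eps)^s\rceil$, $s\in\mathbb N$, that is at most $i$. Then $i\le(1+\eps)i'$. Offer job $i$ the ticket of length $\ell$ whose interval runs from the midpoint to the far end of slot $i'$. The job fits this ticket.

For every $x$, at most $(1+\eps)x$ jobs have $i'\le x$. So each job can be matched, to the extent $1/(1+\eps)$, with slots inside its ticket. By the integrality of bipartite matching, jobs carrying a fraction $1/(1+\eps)$ of the weight can be matched with distinct slots. We issue their tickets at $v$ and pass each one down to the cell that creates its matched slot.

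A cell holds tickets from $O(\log q)$ homes. Each home has $O(\log q)$ long lengths, and $O(\log q)$ distinct tickets per length. Every ticket held by a cell $v$ has its own slot of length more than $\theta|v|$ in $v$. The bounds on tickets are therefore respected.

The moves create the matched slots and the slots of all short jobs. These slots are part of $\cO$, so they form a clean schedule. Accessibility refers to them from now on.

\medskip\noindent\textbf{Requests for the short and tiny jobs.}
For each home $v$, family and half of $v$, apply Proposition \ref{prop:sketch} to all the short jobs that satisfy its hypothesis, and issue the resulting list. Call a short job \emph{residual} if it is in one of the sets $X'$, or if its slot lies in no cell of length $|v|/q^3$. There are at most $mq^3$ jobs of the second kind, of total length at most $m|v|/q^3$. Hence the residual jobs with home $v$ and any one length have total length at most $2|v|/q$.

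Consider a family and a cell $P$ such that $P=P_j$ for some residual or tiny job of this family with home $v$. Let $F$ be the set of residual jobs with $P_j=P$. Issue the plain list $Y$ defined by
\[
Y[\ell]=u_P\big(\lceil(1-\eps)F[\ell]/u_P\rceil+1\big)\qquad(\ell\in\cL_v,\ \ell\le\theta|v|).
\]
All other plain lists are empty. The tiny jobs with home $v$ have total length at most $n2^{-q}|v|\le u_P$. Assigning jobs by non-increasing length, we see that $Y$ takes a $1-\eps$ fraction of every job of $F$ and all tiny jobs with $P_j=P$, with excess $0$.

The cell of every issued request is accessible and is not a leaf. For plain lists this follows from Lemma \ref{lem:ref} and $\ell_j\le\theta|v|\le|P|$. For catalogue lists, the cell contains the slot of a short job, and Lemma \ref{lem:access} applies.

\medskip\noindent\textbf{Backing the residual jobs.}
For the analysis, give every accessible non-leaf cell $Q$, in each family, $C$ \emph{virtual slots} of length $u_Q$. They are said to lie in $Q$ and in its ancestors. We claim that each residual job $J_j$ can be matched with a distinct slot of length $\ell_j$ lying in $P_j$, which is virtual or is the slot of a residual job.

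Fix a length $\ell$. Since cells are nested or have disjoint interiors, it suffices to check Hall's condition for the residual jobs of length $\ell$ with $P_j\subseteq Q$, for each cell $Q$. Those whose home is inside $Q$ have their own slots in $Q$. The others have homes that are proper ancestors of $Q$. Among these others, let $J_j$ have the largest home. Their total length is at most
\[
\frac{2|v_j|}q\Big(1+\frac12+\frac14+\cdots\Big)=\frac{4|v_j|}q.
\]
As $\ell\le u_{P_j}$, the cell $P_j$ is partitioned into cells of unit $\ell$, and these are not leaves. By Lemma \ref{lem:ref}, the accessible ones have total length at least $\eps|P_j|/2$. Their virtual slots have total length at least $C\eps|P_j|/(2q)=4|v_j|/q$. This proves the claim.

Associate with each residual job the auxiliary request $(P_j,\ell_j,(1-\eps)\ell_j)$, and back it with a $1-\eps$ fraction of its matched slot. By \eqref{eq:borrow}, the catalogue lists use at most an $\eps$ fraction of the slot of a residual job, and they use no virtual slots. So the slots of short jobs and the virtual slots back all catalogue lists and all auxiliary requests simultaneously.

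\medskip\noindent\textbf{The stocks.}
Fix a family. Consider the slots of short jobs and the virtual slots that lie in $v$ and have length at least $\ell$. Let $R_v(\ell)$ be the total length of their portions that back no request with cell inside $v$, the cell $v$ included. Let $Z_v(\ell)$ be the total length of their portions that back requests with cell exactly $v$. Then
\begin{equation}\label{eq:conserve}
R_v(\ell)+Z_v(\ell)=R_{v'}(\ell)+R_{v''}(\ell)+M_v[\ell]+Cu_v\chi_v(\ell).
\end{equation}
Only one ancestor issues a plain list with cell $v$. That list exceeds the auxiliary requests by at most $2u_v$, and only for lengths at most $u_v$. Thus
\begin{equation}\label{eq:backed}
Y_v[\ell]\le Z_v(\ell)+2u_v\chi_v(\ell).
\end{equation}

The root has the empty stock. For other cells, define the stock by
\[
S_v[\ell]=u_v\lfloor R_v(\ell)/u_v\rfloor\qquad(\ell\in\cL_v).
\]
Slots longer than $u_v$ back no request with cell inside $v$, and their lengths are multiples of $u_v$. So for $\ell>u_v$ nothing is rounded, and the bins are copies of these slots. For $\ell\le u_v$, the total length of the bins of length $\ell$ is a multiple of $u_v$, hence of $\ell$. The real slots in $v$ have total length at most $m|v|$, and the virtual slots of each of the $q$ lengths have total length at most $Cu_v$. So $S_v$ is a valid stock. It is empty at the leaves.

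The differences $R_{v'}(\ell)-S_{v'}[\ell]$ and $R_{v''}(\ell)-S_{v''}[\ell]$ are each at most $u_v/2$ for $\ell\in\cL_v$. If one of them is positive, then $\ell\le u_v$, and $v$ contains a real slot or an accessible cell. In that case $\chi_v(\ell)=1$ by Lemma \ref{lem:access}. Together with \eqref{eq:conserve} and \eqref{eq:backed}, this gives \eqref{eq:balance}.

\medskip\noindent\textbf{The value.}
All the moves are valid. At each cell $v$ we have a fractional assignment of excess $0$ that carries a $1-O(\eps)$ fraction of the weight of the jobs of $\cO$ with home $v$, in their modes in $\cO$. Give $v$ the cost of these jobs as its budget, and apply both parts of Proposition \ref{prop:local}. Summing over $v$ proves the proposition.
\end{proof}

\begin{prop}\label{prop:sound}
In polynomial time one can compute jobs of total weight $G^*$, with modes of total original cost at most $(1+\eps)E$, and divide them into a feasible schedule and \emph{overflow sets} indexed by cells. If the overflow set of $Q$ is non-empty, then $Q$ is accessible in the schedule, $Q$ lies in the span of every job of the set, and the set has total length at most $\beta|Q|$.
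\end{prop}
\begin{proof}
Follow optimal moves from the root, and take the jobs of the assignments computed at the homes. Their weight is $G^*$. The rounding of costs hides at most $\eps E$. Every ticket eventually takes a slot, and its job runs there.

We place the jobs on requests from the top down. Each cell $v$ receives from its parent a set $X$ of jobs whose spans contain $v$, with $X[\ell]\le S_v[\ell]$ for all $\ell$. The root receives nothing. Add to $X$ the jobs on the requests of $Y_v$. They have lengths at most $u_v$. These requests come from ancestors of length at most $q^3|v|$, each of which issues $O(q)$ requests. So the total amount by which they are overloaded is $O(q^4\theta|v|)\le u_v$. Also, $v$ is accessible if $Y_v$ is non-empty. By \eqref{eq:balance}, the enlarged set satisfies
\[
X[\ell]\le S_{v'}[\ell]+S_{v''}[\ell]+M_v[\ell]+(C+4)u_v\chi_v(\ell).
\]
This holds for all standard $\ell$. Indeed, the left side of \eqref{eq:balance} is zero above $\cL_v$ and constant below $\cL_v$, while its right side is non-increasing within each family.

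By Lemma \ref{lem:pack}, we can pack $X$ into the stocks of the children, the slots of $M_v$ and, if $v$ is accessible, $C+4$ extra bins of length $u_v$ per family. The jobs packed in the stock of a child are passed to that child. The jobs packed in a slot run there consecutively. The jobs in the extra bins form the overflow set of $v$, whose length is at most $2(C+4)|v|/(\eps q)\le\beta|v|$.

No job reaches a leaf, since leaves have empty stocks. We need to visit only the cells that contain a home or are on the way of a selected job, and there are $O(n)$ of them per level.
\end{proof}

\begin{prop}\label{prop:insert}
In polynomial time, the overflow sets can be merged into the schedule of Proposition \ref{prop:sound}, after trimming its intervals by $2\eps$ and deleting jobs of total weight at most $\eps G^*$.
\end{prop}
\begin{proof}
Call a cell \emph{active} if its overflow set is non-empty, and let $\nu(Q)\le n$ be the number of active cells inside $Q$. For each active cell, fix a processor on which it is accessible. Call a point \emph{spare} on that processor if it is idle when the original intervals are trimmed by $\eps$ only.

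Process the active cells $Q$ by non-decreasing length. Cut $Q$ into $2^c=16/\eps$ equal \emph{parts}. At most one part $Q'$ is \emph{crowded}, meaning that $\nu(Q')>\nu(Q)/2$. Exclude that part, its two neighbours, and the first and last parts of $Q$. A \emph{candidate} is a dyadic subinterval of $Q$ of length $\beta|Q|$ that lies in a remaining part and contains a spare point. By Lemma \ref{lem:access}, the spare points in the remaining parts have measure at least $\eps|Q|-5\eps|Q|/16$. So there are at least $\eps/(2\beta)$ candidates.

We run the overflow set of $Q$ in one candidate, called the \emph{block} of $Q$. On its processor we delete two kinds of jobs: the original jobs of length less than $\beta|Q|/\eps$ that overlap the block, and the jobs of earlier blocks that overlap it. Such earlier blocks lie inside the new one. No other conflict arises. Indeed, an original job of length $\ell\ge\beta|Q|/\eps$, once trimmed by $2\eps$, is at distance at least $\eps\ell\ge\beta|Q|$ from every spare point. We choose the candidate that deletes the least weight.

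Say that $Q$ \emph{threatens} the jobs that at least one candidate would delete. A job is deleted by at most $2/\eps$ candidates. So the weight lost at $Q$ is at most $4\beta/\eps^2$ times the weight that $Q$ threatens.

It remains to bound how often a job is threatened. Let $x$ be the midpoint of its original interval or of its block. Since $q$ is large, $\beta|Q|/\eps$ is at most the length of a part. So if $Q$ threatens the job, then $x$ is interior to $Q$ and outside the crowded part. The cells that threaten the job therefore form a chain $Q_1\supset Q_2\supset\cdots$. The cell $Q_{i+c}$ lies in a part of $Q_i$ that contains $x$, so $\nu(Q_{i+c})\le\nu(Q_i)/2$. As $1\le\nu(Q_i)\le n$, the chain has at most $c\log(2n)$ cells. The total loss is at most
\[
\frac{4\beta}{\eps^2}\,c\log(2n)\,G^*\le\frac{16\,C\,c}{\eps^3\kappa}\,G^*\le\eps G^*,
\]
provided that $\kappa$ is large enough.
\end{proof}

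In the final schedule, every job runs for at least $(1-4\eps)^2$ times the original length of its mode. Propositions \ref{prop:time}--\ref{prop:insert} thus prove Theorem \ref{thm:modes} when $m$ is a constant.

\section{The case of many processors}\label{sec:many}

The following proposition completes the proof of Theorem \ref{thm:modes}.

\begin{prop}
If $m\ge\eps^{-4}$ and there are no down periods, then a $(1-\eps)$-schedule of cost at most $(1+2\eps)E$ and weight at least $(1-O(\eps))\OPT$ can be computed in deterministic polynomial time.
\end{prop}
\begin{proof}
At most $\eps^{-3}$ jobs of an optimal schedule cost more than $\eps^3E$. Guess them with their modes, and give each its own processor. This leaves $m'\ge(1-\eps)m$ processors and a budget $E'$. Delete all other modes of cost more than $\eps^3E$.

Cut each interval between consecutive release dates or deadlines into $n/\eps$ equal steps. Every $1$-schedule can be turned into a $(1-\eps)$-schedule on this grid. To do so, consider one processor and one such interval. Leave a job that fills the interval unchanged. Otherwise, multiply the length of each piece of a job by $1-\eps$ and round it up to whole steps. The at most $n$ pieces still fit in the same order, with the pieces at the two ends kept at those ends.

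A \emph{placement} consists of a remaining job, a mode $(\ell,c)$ and a grid interval of length at least $(1-\eps)\ell$ in the span of the job. Solve the linear program that gives placements values $x\ge0$ and maximizes the weight, subject to total value at most $1$ per job, load at most $m$ per step, and cost at most $E'$.

Let $\pi$ be a prime of polynomial size that exceeds $n$ and $1/\eps$ times the number of placements. Each job picks at most one placement. The probability of a placement is $(1-3\eps)x$ rounded down to a multiple of $1/\pi$. The rounding loses expected weight at most $\eps\max_jw_j\le\eps\OPT$. We make the choices three-wise independent, using a random polynomial of degree at most two over $\mathbb F_\pi$.

Discard a job if the first step of its placement is covered by at least $m'$ other picked placements. The surviving jobs can be put on $m'$ processors in order of starting time. Discard the whole outcome if the picked placements cost more than $E'+2\eps E$.

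Condition on the placement of one job. The other choices are then pairwise independent. Their load on its first step has mean at most $(1-3\eps)m$ and variance at most $m$. Their cost has mean at most $E'$ and variance at most $\eps^3E^2$. By Chebyshev's inequality, the job is lost with probability at most $1/(4\eps^2m)+\eps\le2\eps$. The best of the $\pi^3$ outcomes therefore has the required weight.
\end{proof}

\section{The speed-scaling case}\label{sec:energy}

We now prove Theorem \ref{thm:energy}. Since $p_j\ge1$, there are positive rationals $\ell_0$ and $E_0$ of polynomial size with the following properties. Every job lasts at least $\ell_0$ in a schedule of energy at most $2E$, and every scheduled job uses energy at least $E_0$. We first meet a budget exactly at the price of one job.

\begin{prop}\label{prop:light}
Consider a speed-scaling instance with rational dates, in which $m$ is a constant or there are no down periods. Let $0<E'\le E$ be rational, and let $W'$ be the maximum weight of a clean schedule of energy at most $(1+\eps)E'$. A schedule of energy at most $E'$ and weight at least $(1-O(\eps))W'-\max_jw_j$ can be computed in polynomial time.
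\end{prop}
\begin{proof}
Give $J_j$ a mode for each length $\ell=\ell_0(1+\eps)^i\le|I_j|$ with $i\ge0$. Its cost is a rational upper estimate of $p_j^\alpha/\ell^{\alpha-1}$ within a factor $1+\eps$. Rounding durations down shows that $\OPT\ge W'$ for a budget of $(1+O(\eps))E'$. Theorem \ref{thm:modes} then gives a schedule of weight at least $(1-\eps)W'$. The energies of its jobs have rational upper estimates that sum to $(1+O(\eps))E'$. Sort the jobs by non-increasing ratio of weight to estimate, and keep the longest prefix that fits in $E'$. This prefix and the next job together carry a $1-O(\eps)$ fraction of the weight.
\end{proof}

A few valuable jobs may use almost all the energy, and they can be neither dropped nor accelerated. We therefore place them first.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $\cO^*$ be an optimal schedule, let $W^*$ be its weight, and let $K_0=\lceil\exp(\eps^{-3})\rceil$. All guesses below range over polynomially many values, and we return the best feasible schedule found.

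\medskip\noindent\textbf{Schedules with at most $K_0$ jobs.}
Enumerate the jobs and their sequences on the processors. In each sequence, raise every release date to the maximum over the job and its predecessors, and lower every deadline to the minimum over the job and its successors. Discard the sequence if some span no longer has positive length. The instance is now agreeable, so the algorithm of \cite{YDS} gives a minimum-energy schedule that runs the jobs in this order without preemption, at rational times. The total energy is an algebraic number of bounded degree, and it can be compared with $E$ in polynomial time.

We may thus assume that $\cO^*$ has more than $K_0$ jobs. For a value $K\le K_0$ chosen below, guess its $K$ jobs of largest weight and call them \emph{heavy}. Delete from the instance the other jobs that weigh more than some heavy job, and call the rest \emph{light}. Let $E_L\ge E_0$ be the energy of the light jobs in $\cO^*$.

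\medskip\noindent\textbf{The case $m\ge\eps^{-2}$.}
Take $K=1/\eps$, so that every light job weighs at most $\eps W^*$. Run each heavy job on its own processor over its whole span, which does not increase its energy. Let $E'$ be a rational lower estimate of the remaining budget with error at most $\eps E_0/2$. Then $E_L\le(1+\eps)E'$. The best $m-K$ processors of $\cO^*$ carry at least a $1-\eps$ fraction of its light weight. Proposition \ref{prop:light}, applied to the light jobs on $m-K$ processors, completes the schedule.

\medskip\noindent\textbf{The case $m<\eps^{-2}$.}
For some $K\le K_0$, the $K$-th largest weight in $\cO^*$ is at most $\eps W^*/(mK)$. Otherwise the $K_0$ largest weights would sum to more than $(\eps W^*/m)\ln K_0\ge W^*$. Guess this $K$ and the processors of the heavy jobs.

Call the starting and completion times of the heavy jobs \emph{breakpoints}. Guess their order among themselves and among the release dates and deadlines, including all coincidences. At most $4K$ gaps between consecutive points of this order have a breakpoint as an endpoint. Let $\delta>0$ be a rational constant such that
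\[
\Big(\frac{1+\delta}{1-\delta}\Big)^{\alpha-1}\le(1+\eps)(1-2\delta).
\]
For each of these gaps, guess the largest lower bound on its length in the set $\{0\}\cup\{(1+\delta)^i\delta\ell_0/(4K):i\ge0\}$.

Now choose new breakpoints that minimize the energy of the heavy jobs. They must respect the guessed order, coincidences and lower bounds, and each heavy job must last at least $\ell_0$. This is a convex program over a rational polytope, and the breakpoints of $\cO^*$ are feasible for it. The ellipsoid method \cite{GLS} finds, in polynomial time, a rational feasible point within $\delta E_0$ of the minimum. Fix the heavy jobs accordingly. Let $E'$ be a rational lower estimate of the remaining budget with error at most $\delta E_0$. Then $E'\ge(1-2\delta)E_L$.

Consider the non-decreasing piecewise linear map that fixes all release dates and deadlines and sends the old breakpoints to the new ones. It maps $\cO^*$ to a feasible schedule. The gaps with lower bound $0$ have total length at most $\delta\ell_0$, and every other gap shrinks by a factor of at most $1+\delta$. So each light job keeps a fraction $(1-\delta)/(1+\delta)$ of its duration, and the light jobs now use energy at most $(1+\eps)E'$. Delete the light jobs that have a breakpoint in the interior of their interval. There are at most $2Km$ of them, of total weight at most $2\eps W^*$.

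The breakpoints cut time into \emph{epochs}. In each epoch, renumber the processors so that those running heavy jobs come last, and declare these down. Contract to a point every epoch in which all processors run heavy jobs. The first processor is now always up, and the remaining light jobs form a clean schedule. Apply Proposition \ref{prop:light} to this instance with budget $E'$. From its output, delete the jobs that cross a breakpoint, which again loses at most $2\eps W^*$. Undo the contractions and the renumbering, and add the heavy jobs. The result is feasible, has energy at most $E$, and has weight at least $(1-O(\eps))W^*$.
\end{proof}

\section{Conclusion}

Non-preemptive weighted throughput maximization under an energy budget has a polynomial-time approximation scheme on any number of identical processors. At fixed speed, the same guarantee holds with speed $1+\eps$. The exponent of the running time grows quickly with $1/\eps$, and we do not know whether a running time of the form $f(\eps)\cdot\mathrm{poly}(n)$ is possible. Our proof uses in an essential way that jobs can be slightly accelerated and that a small weight can be dropped. It therefore does not settle the classical problem without extra speed, nor the problem of minimizing the energy when every job must be run.

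\newpage
\begin{center}\Large\bfseries Appendix\end{center}

\section*{Proof of Proposition \ref{prop:local}}

\begin{proof}
Given a fractional assignment of excess $z$, we build a network. The source has an arc of capacity $1$ to each job. There is a node for each ticket, and a node for each pair consisting of a request and a job length. Each choice used by the fractional assignment gives an arc from the job to the corresponding node. A ticket has an arc to the sink whose capacity is its multiplicity. A pair has an arc to the sink whose capacity is the fractional number of jobs assigned to it, rounded up. A return arc goes from the sink to the source.

The circulations form an integral polytope that contains the fractional assignment. The job lengths that fit a request $(P,\ell,y)$ are among $\ell,\ell/2,\ell/4,\dots$. So rounding the capacities adds at most $2\ell\le2\theta|v|$ to its load. Every vertex is therefore an assignment of excess $z+2$. A vertex of maximum weight proves (i).

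For (ii), let $W$ be the weight of a best assignment of excess $2$ and cost at most $B$. Guess its $1/\eps$ jobs of largest weight, and delete the other jobs that weigh more than one of them. If it has fewer than $1/\eps$ jobs, guess them all and delete all others. Every unguessed job now weighs at most $\eps W$. By linear programming, find a fractional assignment of maximum weight that has excess $2$, costs at most $B$, and assigns the guessed jobs fully. Its weight is at least $W$.

Take the face of its circulation polytope on which the guessed jobs are fully assigned. Maximize the weight over this face subject to cost at most $B$. An optimal extreme point is a vertex of the face or lies on one of its edges. In the first case we return it. In the second case we return the cheaper endpoint of the edge, which costs at most $B$. The two endpoints differ along a single cycle of the network, and this cycle visits the source at most once. So their weights differ by at most the weight of one unguessed job. The returned assignment has excess $4$ and weight at least $(1-\eps)W$.
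\end{proof}

\section*{Proof of Proposition \ref{prop:time}}

\begin{proof}
We first count the states of a cell. Since $m$ is a constant, there are polynomially many choices of free parts. There are $q^{O(1)}$ tickets, hence $2^{O(\log^5q)}$ allowed multisets of tickets. In each family, a stock is given by $q$ non-negative integers with sum at most $(m+2C)q$, so there are $2^{O(q)}$ stocks. Only the $3\log q$ nearest ancestors have pending requests, and the number of choices for these is
\[
\prod_{e\ge0}2^{O(q2^{-e/32})}=2^{O(q)}.
\]
So a cell has polynomially many states, and they can be listed from the catalogues.

A move is given by at most $m$ slots and the tickets that take them, an admissible list, a multiset of new tickets, the number of copies of each distinct ticket sent to each child, and two stocks. There are polynomially many moves and divisions of the budget. Each is checked and evaluated in polynomial time, by Proposition \ref{prop:local}.

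The tree has polynomially many levels, but it may have exponentially many cells. Only polynomially many cells contain a release date, a deadline or an endpoint of a down period. Consider any other cell $v$. It contains no home, and each processor is up throughout $v$ or down throughout $v$. Tickets, catalogues, free parts and the slots inside $v$ are all defined relative to the cell that holds or issues them. So, up to translation, the table of $v$ depends only on $|v|$, on the set of processors that are up, and on the position of $v$ in its ancestor $3\log q$ levels above (or in the root, if that is closer). There are polynomially many such types, and we compute one table for each, by increasing cell length.
\end{proof}

\end{document}
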